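\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{question}[thmbibl]{Question}
\newtheorem{newopen}{Open problem}

\title{On the optimality of jumps in a nonlocal approximation of the total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlocal functionals of H.~Brezis, A.~Seeger, J.~Van~Schaftingen and P.-L.~Yung are known to Gamma-converge to a multiple of the total variation. M.~Gobbino, N.~Picenni and P.~Lahti raised the question whether the constant is the cost of a unit jump. We prove that it is, in every space dimension, whenever the exponent $\gamma>0$ in the functionals is below an absolute threshold.

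Our first result is a sharp inequality on the line: no measurable function connects two values with less energy than a single jump. Our second result is the explicit Gamma-limit, which we also compute for monotone interaction laws. The proof counts the intersections of a graph with the translates of a random staircase.

\medskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 49J45, 26B30, 26D10.
\end{abstract}

\section{Introduction}

This paper is about the exact asymptotic cost of oscillations for a family of nonlocal functionals introduced in~\cite{BVY,BSVY}. Given an open set $\Omega\subseteq\re^N$, positive real numbers $\gamma$ and $\lambda$, and a measurable function $u:\Omega\to\re$, we set
\[
F_{\gamma,\lambda}(u,\Omega):=\lambda\iint_{\Omega\times\Omega}
\one\left\{|u(y)-u(x)|>\lambda|y-x|^{1+\gamma}\right\}|y-x|^{\gamma-N}\,dx\,dy .
\]
We write $|Du|(\Omega)\in[0,+\infty]$ for the total variation, and $C_N$ for the integral of $|v_1|$ over the unit sphere $S^{N-1}$, so that $C_1=2$. We begin with a recent theorem of X.~Lin, D.~Yang, S.~Yang, W.~Yuan and Y.~Zhang, which answers a question of H.~Brezis~\cite[Open Problem~9.3]{Brezis}.

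\begin{thmbibl}[see~\cite{LYYYZ1,LYYYZ2}]\label{thm:A}
For every $N$ and every $\gamma>0$ there exists $c(N,\gamma)>0$ such that $F_{\gamma,\lambda}(\cdot,\Omega)$ Gamma-converges to $c(N,\gamma)|Du|(\Omega)$ as $\lambda\to+\infty$. This holds in $L^1_{\loc}$ if $\Omega=\re^N$, and in $L^1$ if $\Omega$ is a bounded Lipschitz domain.
\end{thmbibl}

The constant is defined by a cell problem, and the proof does not provide its value.

\step{Previous literature}

The following facts are known for every $\gamma>0$.
\begin{itemize}
\item (Uniform bound, see~\cite[Theorem~1.4]{BSVY}). There is a constant $C(N,\gamma)$ such that
\begin{equation}\label{known:sup}
\sup_{\lambda>0}F_{\gamma,\lambda}(u,\re^N)\le C(N,\gamma)\,|Du|(\re^N).
\end{equation}

\item (Cost of jumps, see~\cite[Theorem~1.2]{Pic24}). If $Du$ is a finite measure without Cantor part, then
\begin{equation}\label{known:SBV}
\lim_{\lambda\to+\infty}F_{\gamma,\lambda}(u,\re^N)=\frac{C_N}{\gamma}|D^au|(\re^N)+\frac{C_N}{\gamma+1}|D^ju|(\re^N).
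\end{equation}

\item (Sharp bounds with extra structure, see~\cite{Lahti,LahtiLi}). P.~Lahti proved a one-dimensional lower bound with the constant of jumps for \emph{increasing} functions, and used it to bound the pointwise liminf in $BV$. Together with Z.~Li, he then computed the Gamma-limit with respect to area-strict convergence.

\item (General lower bound, see~\cite[Theorem~1.1]{GP25}). The Gamma-liminf is at least $C_N\log2/(2^{\gamma+1}-1)$ times the total variation.
\end{itemize}

Hence the available estimates are
\[
C_N\,\frac{\log 2}{2^{\gamma+1}-1}\le c(N,\gamma)\le\frac{C_N}{\gamma+1}.
\]
For every $\gamma>0$ the left-hand side is less than $\log2$ times the right-hand side. Oscillating recovery families are a real possibility: for $\gamma=-1$ the Gamma-limit is smaller than the pointwise limit on smooth functions, exactly by a factor $\log2$ (see~\cite{AGMP}).

\begin{question}[{see~\cite[Remark~1.3]{GP25} and \cite[Remark~3.29]{Lahti}}]\label{Q}
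Determine whether $c(N,\gamma)=C_N/(\gamma+1)$.
\end{question}

Lahti considered a positive answer likely, and pointed out that it would follow if monotonicity could be removed from his one-dimensional bound. The question is recorded as open in~\cite{Pic26}.

\step{Our results}

We remove the monotonicity assumption for all sufficiently small exponents.

\begin{thm}[A single jump is optimal]\label{thm:1D}
There exists $\gamma_0>0$ with the following property. Let $\gamma\in(0,\gamma_0]$, and let $u:\re\to\re$ be a measurable function that equals $A$ near $-\infty$ and $B$ near $+\infty$.

Then
\[
F_{\gamma,\lambda}(u,\re)\ge\frac{2}{\gamma+1}\,|B-A|\qquad\forall\lambda>0 .
\]
\end{thm}

Equality holds for every $\lambda$ if $u$ is a single jump from $A$ to $B$. Since the inequality is one-dimensional, it answers Question~\ref{Q} in all dimensions at once, with the same $\gamma_0$.

\begin{thm}[The Gamma-limit]\label{thm:main}
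Let $\gamma\in(0,\gamma_0]$, let $N\ge1$, and let $\Omega\subseteq\re^N$ be any open set. Let $\lambda_k\to+\infty$, and let $u_k\to u$ in $L^1_{\loc}(\Omega)$.

Then
\begin{equation}\label{th:main}
\liminf_{k\to+\infty}F_{\gamma,\lambda_k}(u_k,\Omega)\ge\frac{C_N}{\gamma+1}\,|Du|(\Omega).
\end{equation}
As a consequence, $c(N,\gamma)=C_N/(\gamma+1)$.
\end{thm}

The optimal profile does not depend on $\lambda$. This allows us to treat also the more general functionals proposed in~\cite[Section~7]{BSVY}.

\begin{cor}[Monotone interaction laws]\label{cor:omega}
Let $\gamma\in(0,\gamma_0]$. Let $\omega:[0,+\infty)\to[0,+\infty)$ be nondecreasing and left-continuous, with $I(\omega):=\int_0^{\infty}\omega(\mu)\mu^{-2}\,d\mu\in(0,+\infty)$.

Then, as $\lambda\to+\infty$, the functionals
\[
\lambda\iint_{\re^N\times\re^N}\omega\left(\frac{|u(y)-u(x)|}{\lambda|y-x|^{1+\gamma}}\right)|y-x|^{\gamma-N}\,dx\,dy
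\]
Gamma-converge in $L^1_{\loc}(\re^N)$ to $\dfrac{C_N}{\gamma+1}\,I(\omega)\,|Du|(\re^N)$.
\end{cor}

We stress that we settle Question~\ref{Q} only for $\gamma\le\gamma_0$. The threshold given by the proof is very small, and we have not computed it. We make no claim for larger exponents, and in particular for the case $\gamma=N$ of~\cite{Brezis}.

\step{Overview of the technique}

The key idea comes from the work of Gobbino and Picenni on the characterization of constant functions~\cite[Theorem~4.1]{GP23}. They estimate how many pairs of points have a given difference quotient $\mu$ by cutting the graph with all lines of slope $\mu$. If $u$ is locally flat but goes up overall, then $x-u(x)/\mu$ preserves length locally and shrinks it globally, so that many lines meet the graph more than once. A weighted form of $\binom m2\ge m-1$ turns these intersections into pairs. The count is exact for a single jump, and it corresponds to the limit case $\gamma=0$ of our problem.

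For $\gamma>0$ the threshold $h^{1+\gamma}$ is curved, and no fixed slope is relevant at all scales $h$. We proceed in three steps.
\begin{itemize}
\item We write the energy of a step function as the cost of one jump plus an exponential average of a function $R(t)$. This function measures the signed interaction between jumps whose heights differ by $e^t$ times the threshold.

\item We replace lines by staircases whose slope grows with the scale. Counting intersections shows that smoothed averages of $R$ are almost nonnegative.

\item We remove the smoothing, which is where the sharp constant is at stake. A graph can interact negatively in a thin range of values of $t$ only if it fails to be monotone. The loss is significant only if the graph also runs along the threshold curve. Further intersection counts control both events.
\end{itemize}
All errors are small compared with the excess of energy at higher thresholds. A Gronwall argument then shows that this excess can never vanish at one threshold and be positive at all higher ones.

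The averaging over translations and dilations is in the spirit of~\cite{GP25}. The inequality $X^2\ge|X|$ for integer counts, as we use it, is a relative of the hypermetric inequalities of~\cite{DL}.

\step{Structure of the paper}

Section~\ref{sec:R} introduces the function $R$. Section~\ref{sec:core} contains the main estimate, Theorem~\ref{thm:core}. The results stated above are deduced in section~\ref{sec:proofs}, and section~\ref{sec:open} lists some open problems.

\section{The interaction function}\label{sec:R}

From now on $q:=1+\gamma$, and $|E|$ is the Lebesgue measure of $E\subseteq\re$. For $v\ge0$ and real numbers $w,a,a',\zeta$ we set
\[
\theta^+_v(w):=\min\{w_+,v\},\qquad \theta_v(w):=\min\{|w|,v\},
\]
\[
\nu[a,a'](\zeta):=\one\{a'>\zeta\}-\one\{a>\zeta\}.
\]
Expanding the product, and using that $\min\{a,b-v\}=b-v-(b-a-v)_+$, we find
\begin{multline}\label{eq:four}
\int_\re\nu[a,a'](\zeta)\,\big(\nu[b,b'](\zeta+v)-\nu[b,b'](\zeta)\big)\,d\zeta\\
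=\theta_v^+(b'-a')+\theta_v^+(b-a)-\theta_v^+(b'-a)-\theta_v^+(b-a').
\end{multline}
If $\zeta+v$ is replaced by $\zeta-v$, the same identity holds with $\theta^+_v(-w)$ in place of $\theta_v^+(w)$.

A \emph{step function} is a function $u:\re\to\re$ with finitely many jump points $z_1<\dots<z_m$, which takes constant values $c_0,\dots,c_m$ on the $m+1$ complementary intervals. We set $\nu_i:=\nu[c_{i-1},c_i]$. For $i<j$ we define
\begin{align}
\rho_{ij}(v)&:=\theta_v(c_j-c_i)+\theta_v(c_{j-1}-c_{i-1})-\theta_v(c_j-c_{i-1})-\theta_v(c_{j-1}-c_i)\nonumber\\
&\phantom{:}=\int_\re\nu_i(\zeta)\big(\nu_j(\zeta+v)+\nu_j(\zeta-v)-2\nu_j(\zeta)\big)\,d\zeta .\label{eq:rho}
\end{align}
The \emph{interaction function} of $u$ and its exponential average are
\[
R(t):=\sum_{i<j}\rho_{ij}\big(e^t(z_j-z_i)^q\big),\qquad
f(t):=\frac1q\int_0^{\infty}R(t+\tau)\,e^{-\tau/q}\,d\tau .
\]
Both are bounded and continuous, and
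\begin{equation}\label{eq:ode}
R=f-qf'.
\end{equation}
Replacing $u$ by $e^{-a}u$ has the effect
\begin{equation}\label{eq:scaling}
R(t)\mapsto e^{-a}R(t+a),\qquad f(t)\mapsto e^{-a}f(t+a).
\end{equation}

\begin{lemma}[Energy identity]\label{lemma:energy}
For every step function, $\frac q2F_{\gamma,1}(u,\re)=|c_m-c_0|+f(0)$.
\end{lemma}

\begin{proof}
For $h\ge0$ let
\[
\Theta(h,w):=\frac1q\int_0^\infty\theta_{e^th^q}(w)\,e^{-t/q}\,dt=\int_0^{|w|}\min\{1,h\zeta^{-1/q}\}\,d\zeta .
\]
Then $\Theta(h,w)=|w|$ for large $h$, and $\Theta(0,w)=\Theta(h,0)=0$. Moreover $\partial_h\Theta$ is absolutely continuous in $h$, with
\[
-\partial_h^2\Theta=q\,h^{\gamma-1}\one\{h^q<|w|\}.
\]
Let $z_0:=-\infty$ and $z_{m+1}:=+\infty$. For $0\le i<j\le m$, the contribution of $(z_i,z_{i+1})\times(z_j,z_{j+1})$ to $qF_{\gamma,1}$ is therefore
\[
\Theta(z_{j+1}-z_{i+1},w)+\Theta(z_j-z_i,w)-\Theta(z_{j+1}-z_i,w)-\Theta(z_j-z_{i+1},w),
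\]
where $w:=c_j-c_i$. The terms with an infinite first argument cancel, except for $(i,j)=(0,m)$, where they leave $|c_m-c_0|$. Grouping the other terms by pairs of jump points gives $f(0)$.
\end{proof}

The next lemma is the counting argument of~\cite{GP23}, with an arbitrary curve in place of a line. The integer $X_g(\zeta)$ is the signed number of jumps of $u$ that are crossed by the graph of $g+\zeta$.

\begin{lemma}[Counting intersections]\label{lemma:count}
Let $\mathcal J$ be an open interval and let $g:\mathcal J\to\re$. For a step function $u$, let us set
\[
X_g(\zeta):=\sum_{z_i\in\mathcal J}\nu_i(\zeta+g(z_i)),\qquad
S_g(u):=\sum_{z_i,z_j\in\mathcal J,\ i<j}\rho_{ij}(|g(z_j)-g(z_i)|).
\]

Then $S_g(u)\ge\frac12\int_\re(X_g^2-|X_g|)\,d\zeta\ge0$.
\end{lemma}

\begin{proof}
Let $X_0$ correspond to $g\equiv0$. Expanding the squares and using~\eqref{eq:rho}, we obtain
\[
2S_g(u)=\int_\re(X_g^2-X_0^2)\,d\zeta+\int_\re(X_{-g}^2-X_0^2)\,d\zeta .
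\]
The sum $X_0$ telescopes to a single function $\nu[a,a']$. Hence
\[
\int X_0^2=\left|\int X_0\right|=\left|\int X_{\pm g}\right|\le\int|X_{\pm g}|.
\]
Since $X_{\pm g}$ is integer valued, $X_{\pm g}^2\ge|X_{\pm g}|$.
\end{proof}

Given $u$ and a functional $\Phi$ on step functions, we sum $\Phi$ over all positions and scales by setting
\[
u_{x,r}(y):=r^{-q}u(x+ry),\qquad\langle\Phi\rangle:=\int_0^\infty\!\!\int_\re\Phi(u_{x,r})\,r^{q-2}\,dx\,dr .
\]

\begin{lemma}[Averaging]\label{lemma:avg}
Let $\mathcal A\subseteq\{(y,y'):y<y'\}$ have finite measure with respect to $dy\,dy'/(y'-y)$, and let $v:\mathcal A\to(0,+\infty)$ be measurable. Let $\Phi$ be the sum of $\rho_{ij}(v(z_i,z_j))$ over the pairs of jump points that lie in $\mathcal A$.

Then
\[
\langle\Phi\rangle=\iint_{\mathcal A}R\left(\log\frac{v(y,y')}{(y'-y)^q}\right)\frac{dy\,dy'}{y'-y}.
\]
\end{lemma}

\begin{proof}
Fix $i<j$, and change variables by $y=(z_i-x)/r$ and $y'=(z_j-x)/r$. Then $r=(z_j-z_i)/(y'-y)$ and $r^{-2}\,dx\,dr=dy\,dy'/(y'-y)$. The pair contributes $r^{-q}\rho_{ij}(r^qv(y,y'))$ to $\Phi(u_{x,r})$. It remains to sum over all pairs.
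\end{proof}

\section{Almost positivity of the interaction}\label{sec:core}

In this section $C$ and $c$ are positive absolute constants that may change from line to line, and $\gamma$ is smaller than a suitable absolute constant. We set
\[
\kappa:=\frac{21}{20},\qquad\sigma:=\gamma^{9/10}.
\]

\begin{thm}[Almost positivity]\label{thm:core}
Let $u$ be a step function, and let $M$ be such that
\begin{equation}\label{hp:M}
|f(t)|\le Me^{\kappa t}\qquad\forall t\ge0 .
\end{equation}

Then, whenever $0\le a\le b\le a+1$,
\[
\int_a^bR(t)\,dt\ge-CMe^{\kappa a}\,\gamma^{1/60}\log(1/\gamma).
\]
\end{thm}

We assume~\eqref{hp:M} until the end of the section. It gives no information for $t<0$, and so all test curves must stay on the correct side of the threshold.

\subsection{Test staircases}

For $y_0<y_1<y_2$ and a step function $w$, let $H:=y_2-y_0$, $\alpha:=w(y_1)-w(y_0)$ and $\alpha':=w(y_2)-w(y_1)$. We define the \emph{three-point defect}
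\[
d(y_0,y_1,y_2):=\theta_{H^q}(\alpha)+\theta_{H^q}(\alpha')-\theta_{H^q}(\alpha+\alpha')\ge0,
\]
regarded as a functional of $w$. One checks at once that
\begin{align}
d&\ge\min\{|\alpha|,|\alpha'|,H^q\}&&\text{if }\alpha\alpha'\le0,\label{d1}\\
d&\ge\min\{|\alpha|,|\alpha'|,H^q,|\alpha+\alpha'|-H^q\}&&\text{if }\alpha\alpha'\ge0,\label{d2}\\
d&\ge H^q&&\text{if }|\alpha|,|\alpha'|\ge H^q.\label{d3}
\end{align}

\begin{lemma}[Two steps]\label{lemma:three}
Let $h_*:=\min\{y_1-y_0,y_2-y_1\}$. Then
\[
\langle d(y_0,y_1,y_2)\rangle\le MH(H/h_*)^{1/10}.
\]
\end{lemma}

\begin{proof}
By telescoping, $d$ is the functional of Lemma~\ref{lemma:avg} with $\mathcal A=(y_0,y_1)\times(y_1,y_2)$ and $v\equiv H^q$. Let $\ell(h):=\min\{h,h_*,H-h\}$ and $k(t):=e^{t/q}\ell(He^{-t/q})$. The function $k$ is nondecreasing from $0$ to $H$, and it is constant for $t\ge q\log(H/h_*)$. Thus
\[
\langle d\rangle=\frac1q\int_0^\infty R(t)e^{-t/q}k(t)\,dt=\int_0^\infty e^{-t/q}f(t)\,dk(t)\le MH(H/h_*)^{\kappa q-1},
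\]
and $\kappa q-1\le1/10$.
\end{proof}

Let us fix a smooth probability density $\psi_1$ with support in $(0,1)$, and set $\psi(\tau):=\psi_1(\tau/\sigma)/\sigma$. Let $\bar R(t):=\int R(t+\tau)\psi(\tau)\,d\tau$, and define $\bar f$ in the same way. From~\eqref{eq:ode} and~\eqref{hp:M} we obtain, for $0\le t'\le t$,
\begin{equation}\label{est:Rbar}
|\bar R(t)|\le\frac{CM}{\sigma}e^{\kappa t},\qquad
|\bar R(t)-\bar R(t')|\le\frac{CM}{\sigma}e^{\kappa t}\min\left\{1,\frac{t-t'}{\sigma}\right\}.
\end{equation}

Let now $\sigma\le a$ and $a+\sigma\le b\le3$. We set $L:=e^{(b-a)/\gamma}$, so that $L\ge\exp(\gamma^{-1/10})$. Let $U_j$, for $j\in\mathbb Z$, be independent random variables, uniform in $(0,1)$, and let $K_j(h):=\lfloor hL^{-j}+U_j\rfloor$. For $h\in(0,L)$ we consider two settings.
\begin{itemize}
\item[(I)] (Infinitely many levels). We set $\mu:=e^a$, $s:=e^b-e^a$, and
\[
G_-(h):=\sum_{j\le-1}sL^{jq}K_j(h),\qquad p(h):=\prod_{j\ge1}(1-hL^{-j}).
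\]
\item[(II)] (One level). We take $b=a+2$, and we set $\mu:=0$, $s:=e^b$, $G_-:=0$ and $p(h):=1-h/L$.
\end{itemize}
In both settings $s+\mu=e^b$, $s\ge\sigma$, and
\begin{equation}\label{est:G-}
\E\,G_-(h)=\mu h,\qquad|G_-(h)-\mu h|\le s/4,\qquad0\le1-p(h)\le2h/L .
\end{equation}
We put $G:=sK_0+G_-$ and
\[
\mathcal I:=\int_0^Lp(h)\,\E\left[\one\{K_0(h)>0\}\,\bar R\left(\log\frac{G(h)}{h^q}\right)\right]\frac{dh}{h}.
\]

\begin{lemma}[Staircases behave like lines]\label{lemma:law}
In both settings,
\[
\left|\gamma\,\mathcal I-\int_a^b\bar R(t)\,dt\right|\le CM\gamma^{1/20}.
\]
\end{lemma}

\begin{proof}
We write $t:=\log(G(h)/h^q)$, and we always argue on the event $K_0(h)>0$.

\step{The argument is nonnegative}
Since $K_0(h)\ge\max\{1,h/2\}$, from~\eqref{est:G-} we obtain
\begin{equation}\label{est:G}
G(h)\ge\left(\mu+\tfrac38s\right)h\ge e^{a+3(b-a)/8}\,h .
\end{equation}
The last step follows from convexity in setting~(I), and from $3e^2/8\ge e^{3/4}$ in setting~(II). Hence $t\ge0$ if $h\le L^{3/8}$. If $h\ge L^{3/8}$, then $G(h)\ge e^bh-2s\ge e^{b-\sigma}h\ge h^q$.

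\step{Long chords}
For $h\ge1$ the event $K_0(h)>0$ is certain. Let $t^*:=b-\gamma\log h$, which lies in $[a,b]$. We have $|G(h)-e^bh|\le2e^b$ and $G(h)\ge\frac38e^bh$, and thus $|t-t^*|\le C/h$. By~\eqref{est:Rbar} and~\eqref{est:G-}, this part of $\mathcal I$ differs from
\[
\int_1^L\bar R(t^*)\,\frac{dh}h=\frac1\gamma\int_a^b\bar R(t)\,dt
\]
by at most $CM\sigma^{-1}\log(1/\sigma)$.

\step{Short chords}
For $h<1$ we have $K_0(h)=1$ with probability $h$, independently of $G_-$. So this part of $\mathcal I$ equals
\[
\int_0^1p(h)\,\E\,\bar R\left(\log\frac{s+G_-(h)}{h^q}\right)dh .
\]
Let $h_0:=\min\{1,s^{1/q}\}$. Since $\sigma^{-\gamma}\le2$, we have $\sigma\le h_0\le2s$. For $h\in(h_0,1)$ it follows that $t\le C$, and these values contribute at most $CM/\sigma$ in absolute value.

For $h=h_0y$ with $y\in(0,1)$, let $t':=\log(s/h^q)$. Then
\[
0\le t'\le t,\qquad e^t\le Cy^{-q},\qquad\E(t-t')\le\mu h/s\le Cy .
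\]
By~\eqref{est:Rbar}, replacing $t$ by $t'$ and $p$ by $1$ produces an error of at most
\[
\frac{CM}{\sigma}\int_0^1y^{-\kappa q}\min\{1,y/\sigma\}\,dy\le CM\sigma^{-\kappa q}.
\]
What remains is $\int_0^{h_0}\bar R(t')\,dh=h_0\bar f(\log(s/h_0^q))$, whose absolute value is at most $CM$.

The sum of all errors is at most $CM\sigma^{-\kappa q}$, and $\gamma\sigma^{-\kappa q}\le\gamma^{1/20}$.
\end{proof}

\begin{prop}[Smoothed averages]\label{prop:smooth}
If $\sigma\le a$ and $a+\sigma\le b\le3$, then
\[
\int_a^b\bar R(t)\,dt\ge-CM\gamma^{1/20}.
\]
\end{prop}

\begin{proof}
We work in setting~(I), with the random staircase
\[
g(y):=\sum_{j\in\mathbb Z}sL^{jq}\lfloor yL^{-j}+U_j\rfloor .
\]
For each $y$ the series converges almost surely, by the Borel--Cantelli lemma. The function $g$ is nondecreasing and has stationary increments. The law of $g(h)/h^q$ does not change if $h$ is multiplied by $L$.

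We apply Lemma~\ref{lemma:count} on $\re$ to $y\mapsto e^\tau r^qg(y/r)$, where $\tau$ has density $\psi$ and $\log r$ is uniform in $(0,\log L)$. By periodicity in $\log h$, every pair of jumps is tested against the same law. Taking expectations we obtain
\[
\int_1^L\E\,\bar R\left(\log\frac{g(h)}{h^q}\right)\frac{dh}h\ge0 .
\]
We split the expectation according to the largest $j\ge0$ with $K_j(h)>0$. In the $j$-th term we use $hL^{-j}$ as a new variable, and we recognize the part of $\mathcal I$ over $(L^{-j},L^{1-j})$. Hence $\mathcal I\ge0$, and Lemma~\ref{lemma:law} concludes the proof.
\end{proof}

The second setting shows that the graph is rarely close to a line with the critical slope. For a step function $w$, let $\Lambda(w)$ be the supremum, over both signs and all $\zeta_0\in\re$, of the measure of
\[
E:=\{y\in(-1,2):|\pm w(y)-y-\zeta_0|\le10\sigma\}.
\]

\begin{prop}[Near tangencies are rare]\label{prop:lines}
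There exists a functional $\Sigma\ge0$ such that $\langle\Sigma\rangle\le CM\gamma^{-7/10}$, and $\Sigma(w)\ge1$ whenever $\Lambda(w)>\gamma^{3/10}$.
\end{prop}

\begin{proof}
We work in setting~(II) with $a=\sigma$. On $(-1,2)$ we consider
\[
g(y):=e^\tau(3/L)^qs\,\lfloor L(y+1)/3+U_0\rfloor,
\]
where $\tau$ has density $\psi$. Its jump points $y_k$ are spaced by $3/L$. Its jumps have height $3\mu_*/L$, where $\mu_*:=3^\gamma e^{\tau+\sigma}\in[1,1+C\sigma]$. In particular $|g(y)-y-1|\le C\sigma$.

Lemma~\ref{lemma:avg} gives $\langle\E S_g\rangle=3\,\mathcal I$. By~\eqref{eq:ode} we have $|\int_a^b\bar R|\le CM$, and so Lemma~\ref{lemma:law} yields $\langle\E S_g\rangle\le CM/\gamma$.

Let $|E|>\gamma^{3/10}$. Since $S_g(-w)=S_g(w)$, we can assume that the sign in the definition of $E$ is $+$. Telescoping over the steps of $g$, we find that almost surely $X_g\ge Y-1$, where
\[
Y(\zeta):=\#\{k:\zeta+g(y_k^-)<w(y_k)\le\zeta+g(y_k^+)\}.
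\]
Each $y_k\in E$ contributes to $Y$ on an interval of length at least $3/L$. All these intervals lie in one deterministic interval $V$ of length $C\sigma$. The expected number of points $y_k$ in $E$ is $L|E|/3$, and therefore $\E\int_VY\ge|E|$. From Lemma~\ref{lemma:count} and Jensen's inequality we deduce that
\[
\E S_g(w)\ge\frac12\,\E\int_V(Y-2)_+^2\,d\zeta\ge c\,\frac{|E|^2}{\sigma}\ge c\,\gamma^{-3/10}.
\]
It is enough to take $\Sigma:=C\gamma^{3/10}\,\E S_g$.
\end{proof}

\subsection{Thin layers}

Let $n\ge1/\gamma$ be a power of $2$. Let $w$ be a step function without jumps at the points $i/n$, and set $w_i:=w(i/n)$ and $\xi_i:=\nu[w_i,w_{i+1}]$. For $\tau\in[0,5\sigma]$ we put $v_k:=e^\tau((k+1)/n)^q$ and
\[
\mathcal E^+_\tau(w):=\sum_{i=0}^{n/4-1}\ \sum_{j=3n/4}^{n-1}\int_\re\xi_i(\zeta)\big(\xi_j(\zeta+v_{j-i})-\xi_j(\zeta)\big)\,d\zeta .
\]
For $\tau_0\in[0,4\sigma]$ we put
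\[
\mathcal E_{\tau_0}(w):=n\int_{\tau_0}^{\tau_0+1/n}\big(\mathcal E_\tau^+(w)+\mathcal E_\tau^+(-w)\big)\,d\tau .
\]
By~\eqref{eq:four} and~\eqref{eq:rho}, the integrand is a functional as in Lemma~\ref{lemma:avg}, with $\mathcal A=(0,1/4)\times(3/4,1)$. Two points in the cells $i$ and $j$ have distance between $(k-1)/n$ and $(k+1)/n$, where $k=j-i>n/2$. It follows that
\begin{equation}\label{eq:beta}
\langle\mathcal E_{\tau_0}\rangle=c_*\int R(\tau_0+t)\,d\beta_n(t),
\end{equation}
where $c_*>0$ is an absolute constant, and $\beta_n$ is a probability measure on $[0,9/n]$ that does not depend on $\tau_0$.

We estimate $\mathcal E_{\tau_0}$ through two quantities. The first one is the \emph{total defect} $\delta:=n^\gamma(\delta_1+\delta_2+\delta_3)$. Here $\delta_1$ is the sum of $d$, computed at the endpoints and the midpoint, over all dyadic subintervals of $[0,1]$ of length at least $2/n$, while
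\[
\delta_2:=\frac1{n^3}\sum_{0\le i<j<k\le n}d\Big(\frac in,\frac jn,\frac kn\Big),\qquad
\delta_3:=n\sum_{j=0}^n\int_0^{1/(2n)}d\Big(\frac jn-y,\frac jn,\frac jn+y\Big)\,dy .
\]
Lemma~\ref{lemma:three} gives
\begin{equation}\label{est:delta}
\langle\delta\rangle\le CMn^\gamma\log n .
\end{equation}

For the second one, we call a subset $Z$ of $\{0,\dots,n/4\}$ or of $\{3n/4,\dots,n\}$ \emph{aligned} if, for one choice of the sign, all $j<j'$ in $Z$ satisfy
\[
2^{-\gamma}h-\frac4n\le\pm(w_{j'}-w_j)\le(1+10\sigma)h+\frac4n,\qquad\text{where }h:=\frac{j'-j}n .
\]
We denote by $n\phi$ the largest cardinality of an aligned set.

\begin{prop}[Local estimate]\label{prop:local}
For every $w$ and $\tau_0$ as above,
\[
\mathcal E_{\tau_0}(w)\ge-C\min\{1,\ \delta\,(1+n\phi+n\delta)\}.
\]
\end{prop}

\begin{proof}
Since $\delta$ and $\phi$ are the same for $w$ and $-w$, it is enough to estimate the average of $\mathcal E_\tau^+(w)$. In the relevant range of $k$ we have $0\le v_{k+1}-v_k\le2/n$ and $0\le v_{k+1}-2v_k+v_{k-1}\le C/n^2$.

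\step{Step 1: summation by parts}
We apply~\eqref{eq:four} and we group the terms by pairs of indices $0\le i\le n/4$ and $3n/4\le j\le n$. Let us call $0$, $n/4$, $3n/4$ and $n$ the \emph{extreme} indices.
\begin{itemize}
\item If both indices are extreme, the pair contributes a term bounded by $C$.
\item If exactly one is extreme, it contributes a difference of two consecutive functions $\theta^+_{v_k}$, which is bounded by $2/n$.
\item Otherwise it contributes $P_k(w_j-w_i)$, where $k:=j-i$ and $P_k:=2\theta^+_{v_k}-\theta^+_{v_{k-1}}-\theta^+_{v_{k+1}}$.
\end{itemize}
An inspection of $P_k$ shows that
\begin{equation}\label{est:P}
-\frac C{n^2}\le P_k(\zeta)\le\frac2n\,\one\{v_{k-1}\le\zeta\le v_{k+1}\}.
\end{equation}
In particular $\mathcal E_\tau^+(w)\ge-C$. So from now on we assume that $\delta<1/4$.

\step{Step 2: removing spikes}
For a dyadic interval $Q$ as in the definition of $\delta_1$, let $e(Q)$ be the distance of the value of $w$ at the midpoint from the interval spanned by its values at the endpoints. By~\eqref{d1},
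\[
\sum_Q\min\{e(Q),|Q|\}\le\delta .
\]
We call $Q$ \emph{bad} if $e(Q)>|Q|$. In every maximal bad interval we replace the values $w_i$ at the interior nodes by the value at the left endpoint. Let $\bar w$ be the resulting sequence.

At most $n\delta$ values are changed. None of them has an extreme index, because $\delta<1/4$. Let us follow the variation of $\bar w$ along the dyadic refinements. It increases by $2e(Q)$ when we bisect an interval $Q$ that is not contained in a bad one, and it does not increase otherwise. Hence
\begin{equation}\label{est:TV}
\sum_{i=0}^{n-1}|\bar w_{i+1}-\bar w_i|\le|\bar w_n-\bar w_0|+2\delta .
\end{equation}

Let $T:=n\phi+n\delta$. For fixed $i\le n/4$ and $\zeta\in\re$, and respectively for fixed $j\ge3n/4$ and $\zeta\in\re$, we claim that
\begin{equation}\label{est:tube}
\begin{split}
\#\{j\ge 3n/4:v_{j-i-1}\le\bar w_j-\zeta\le v_{j-i+1}\}&\le T,\\
\#\{i\le n/4:v_{j-i-1}\le\zeta-\bar w_i\le v_{j-i+1}\}&\le T .
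\end{split}
\end{equation}
Indeed the derivative of $e^\tau y^q$ on $[1/2,2]$ lies between $2^{-\gamma}$ and $1+10\sigma$. Therefore the unchanged indices in each of the two sets form an aligned set.

Now we compare $w$ and $\bar w$ by means of Step~1. By~\eqref{est:P} and~\eqref{est:tube}, each changed index costs at most $C(1+T)/n$. Thus
\begin{equation}\label{est:change}
\mathcal E_\tau^+(w)\ge\mathcal E_\tau^+(\bar w)-C\delta(1+T).
\end{equation}

\step{Step 3: the almost monotone sequence}
Let $\bar\xi_i:=\nu[\bar w_i,\bar w_{i+1}]$. We set $r_i:=\bar\xi_i$ if the increment $\bar w_{i+1}-\bar w_i$ has sign opposite to $\bar w_n-\bar w_0$, and $r_i:=0$ otherwise (if $\bar w_n=\bar w_0$ we select the negative increments). By~\eqref{est:TV}, $\sum_i\|r_i\|_{L^1}\le\delta$.

The unshifted part of $\mathcal E^+_\tau(\bar w)$ is
\[
-\int_\re\nu[\bar w_0,\bar w_{n/4}](\zeta)\,\nu[\bar w_{3n/4},\bar w_n](\zeta)\,d\zeta .
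\]
Where the integrand is positive, the sequence crosses the level $\zeta$ twice in one direction, and hence also in the other. So some $r_i(\zeta)$ is nonzero, and this part is at least $-\delta$.

In the shifted part, the functions with index $i$ are evaluated at $\zeta$, and those with index $j$ at $\zeta+v_{j-i}$. Since $(\bar\xi_i-r_i)(\bar\xi_j-r_j)\ge0$, we have
\[
\bar\xi_i\bar\xi_j\ge r_i\bar\xi_j+\bar\xi_ir_j-r_ir_j .
\]
For fixed $i$ and $\zeta$, summation by parts shows that $\sum_j\bar\xi_j(\zeta+v_{j-i})$ differs by at most $1$ from the number of non-extreme $j$ with $v_{j-i-1}<\bar w_j-\zeta\le v_{j-i}$. By~\eqref{est:tube} its absolute value is at most $T+1$. The same bound holds for $\sum_i\bar\xi_i(\zeta-v_{j-i})$ with $j$ fixed. Hence the first two terms contribute at least $-2\delta(T+1)$.

Finally, when $\tau$ is uniform in $(\tau_0,\tau_0+1/n)$, each $v_k$ has a density bounded by $Cn$. So the average of the third term is at least $-Cn\delta^2$. Together with~\eqref{est:change}, this completes the proof.
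\end{proof}

\begin{lemma}[Size of aligned sets]\label{lemma:aligned}
We have
\[
\phi\le\frac{C}{n\gamma}+C\left(\frac\delta\gamma\right)^{1/5}\qquad\text{and}\qquad\phi\le4\Lambda(w)+C\delta .
\]
\end{lemma}

\begin{proof}
Let $Z$ be an aligned set with $n\phi$ elements, say with the sign $+$.

For the first inequality we can assume that $n\gamma\phi$ exceeds a large absolute constant. We split $Z$ into five consecutive blocks of almost equal cardinality, and we pick one index from each of the first, third and fifth block. For such a triple both gaps are at least $\phi/6$, and $H\le1/4$. Hence
\[
\alpha,\alpha'\ge c\phi,\qquad H^q\ge c\phi^2,\qquad
\alpha+\alpha'-H^q\ge(2^{-\gamma}-4^{-\gamma})H-\frac4n\ge c\gamma\phi .
\]
By~\eqref{d2} we obtain $d\ge c\gamma\phi^2$. There are at least $c(n\phi)^3$ such triples, and so $\delta_2\ge c\gamma\phi^5$.

For the second inequality, let $B_j$ be the set of $y\in(0,1/(2n))$ such that both $w(j/n+y)$ and $w(j/n-y)$ differ from $w_j$ by more than $1/n$. If $|B_j|>1/(4n)$, then by~\eqref{d3} the index $j$ contributes at least $cn^{-q}$ to $\delta_3$. There are thus at most $Cn\delta$ such indices.

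For every other $j\in Z$, we have $|w(y)-w_j|\le1/n$ on a subset of $(j/n-1/(2n),\,j/n+1/(2n))$ with measure at least $1/(4n)$. These subsets are disjoint. Since $Z$ is aligned and $1/n\le\sigma$, on all of them $|w(y)-y-\zeta_0|\le10\sigma$ for one and the same $\zeta_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

\step{Two bounds for the thin layers}
We combine Proposition~\ref{prop:local} with the first inequality of Lemma~\ref{lemma:aligned}. Using $\min\{1,x\}\le x^{5/6}$ and $\min\{1,x\}\le x^{1/2}$, we find
\[
-\mathcal E_{\tau_0}\le C\delta\left(\gamma^{-1}+n^{5/6}\gamma^{-1/6}+n^{1/2}\right)\le C\delta\,n\,(n\gamma)^{-1/6}.
\]
The second inequality of the lemma, together with Proposition~\ref{prop:lines}, gives instead
\[
-\mathcal E_{\tau_0}\le C\delta\left(n\gamma^{3/10}+n^{1/2}\right)+C\Sigma .
\]
We sum over positions and scales. By~\eqref{eq:beta} and~\eqref{est:delta},
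\[
\int R(\tau_0+t)\,d\beta_n(t)\ge-A_n\qquad\forall\tau_0\in[0,4\sigma],
\]
where $A_n$ can be either of the two numbers
\begin{gather}
CM\,n\,(n\gamma)^{-1/6}\,n^\gamma\log n,\label{A1}\\
CM\left[\big(n\gamma^{3/10}+n^{1/2}\big)n^\gamma\log n+\gamma^{-7/10}\right].\label{A2}
\end{gather}

\step{Short intervals}
Let $D(\ell)$ be the supremum of $-\int_a^bR$ over all $0\le a\le b\le4\sigma$ with $b-a\le\ell$. Let $\ep:=9/n$. If $b-a>\ep$, we split $[a,b]$ at the points $a+t$ and $b-\ep+t$, and we integrate with respect to $d\beta_n(t)$. The middle interval contributes at least $-(b-a)A_n$, and the other two have length at most $\ep$. Therefore
\begin{equation}\label{est:rec}
D(\ell)\le\ell A_n+2D(9/n).
\end{equation}

Let $n_0$ be the power of $2$ in $[\gamma^{-11/10},2\gamma^{-11/10})$, and let $n_k:=2^{24k}n_0$. From~\eqref{est:rec} with $n=n_0$, and~\eqref{A2}, we obtain
\[
D(4\sigma)\le CM\gamma^{1/10}\log(1/\gamma)+2D(9/n_0).
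\]
From~\eqref{est:rec} with $n=n_{k+1}$, and~\eqref{A1}, we obtain
\[
D(9/n_k)\le CM\,4^{-k}\gamma^{1/60}\log(1/\gamma)+2D(9/n_{k+1}).
\]
Since $R$ is bounded, $2^kD(9/n_k)\to0$. By iteration we conclude that
\begin{equation}\label{est:short}
D(4\sigma)\le CM\gamma^{1/60}\log(1/\gamma).
\end{equation}

\step{Conclusion}
By~\eqref{eq:scaling} we can assume that $a=0$. If $b\le4\sigma$ we use~\eqref{est:short}. Otherwise we write
\[
\int_0^bR=\int_\sigma^{b-\sigma}\bar R+\int\psi(\tau)\left(\int_0^{\sigma+\tau}R+\int_{b-\sigma+\tau}^bR\right)d\tau .
\]
Proposition~\ref{prop:smooth} controls the first term. The two short intervals are controlled by~\eqref{est:short}, the last one after a further application of~\eqref{eq:scaling}.\qed

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:1D}}

\step{Step functions}
By Lemma~\ref{lemma:energy}, the case of a step function with $\lambda=1$ amounts to $f(0)\ge0$. If $u$ is monotone, all the $\nu_i$ have the same sign and $\nu_i\nu_j\equiv0$ for $i\neq j$. Hence $R\ge0$ by~\eqref{eq:rho}, and we are done. If $u$ is not monotone, for large $t$ we have
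\[
f(t)=R(t)=-2\sum_{i<j}\int\nu_i\nu_j=\sum_{i=1}^m|c_i-c_{i-1}|-|c_m-c_0|>0 .
\]

Let us assume by contradiction that $f(0)<0$. Then $f$ has a largest zero. After rescaling by~\eqref{eq:scaling}, we obtain a step function with $f(0)=0$ and $f>0$ on $(0,+\infty)$. Let
\[
M:=\sup_{t\ge0}e^{-\kappa t}f(t)\in(0,+\infty),\qquad\eta:=C\gamma^{1/60}\log(1/\gamma),
\]
where $C$ is the constant of Theorem~\ref{thm:core}. That theorem and~\eqref{eq:ode} give
\[
f(b)\le f(a)+\int_a^bf(t)\,dt+\eta Me^{\kappa a}\qquad\text{if }0\le a\le b\le a+1 .
\]
By Gronwall's lemma, $f(k+t)\le e^t(f(k)+\eta Me^{\kappa k})$ for every integer $k\ge0$ and every $t\in[0,1]$. Since $f(0)=0$ and $\kappa>1$, it follows that $f(t)\le C'\eta Me^{\kappa t}$ for all $t\ge0$, with $C'$ absolute. Thus $M\le C'\eta M$, which is impossible for $\gamma\le\gamma_0$ if $\gamma_0$ is small enough.

The identity $F_{\gamma,\lambda}(u,\re)=\lambda F_{\gamma,1}(u/\lambda,\re)$ extends the inequality to every $\lambda$.

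\step{Measurable functions}
Truncation does not increase the energy, so we can assume that $u$ takes values between $A$ and $B$. Let $u_k\to u$ almost everywhere, where the $u_k$ are step functions with values between $A$ and $B$ that coincide with $u$ outside a fixed bounded interval. Let $\lambda'>\lambda$.

The sets where $|u_k(y)-u_k(x)|>\lambda'|y-x|^q$ are contained in a fixed bounded set. Almost every pair that lies in infinitely many of them satisfies $|u(y)-u(x)|>\lambda|y-x|^q$. By the reverse Fatou lemma,
\[
\frac{F_{\gamma,\lambda}(u,\re)}{\lambda}\ge\limsup_{k\to+\infty}\frac{F_{\gamma,\lambda'}(u_k,\re)}{\lambda'}\ge\frac{2|B-A|}{q\lambda'} .
\]
We conclude by letting $\lambda'\to\lambda$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We follow the usual localization and slicing scheme, as in~\cite{GP25}.

\step{Dimension one}
Let $[x_1,x_2]\subseteq\Omega$, where $x_1$ and $x_2$ are Lebesgue points of $u$. Let us assume that $u(x_1)<A<B<u(x_2)$, the opposite case being symmetric. Let $\bar u_k$ be the truncation of $u_k$ between $A$ and $B$, and let $r_k:=((B-A)/\lambda_k)^{1/q}$. Pairs at distance larger than $r_k$ do not contribute to the energy of a function with values in $[A,B]$.

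Let $\ep>0$. For a suitably small $\ell>0$ and all large $k$, the set $\{\bar u_k\ne A\}$ has measure at most $\ep\ell$ in $(x_1,x_1+2\ell)$. By averaging, there exists $p_k\in(x_1,x_1+\ell)$ such that this set has measure at most $\ep r_k$ in $(p_k,p_k+r_k)$. In the same way we choose $p_k'\in(x_2-\ell,x_2)$ for the set $\{\bar u_k\ne B\}$ in $(p_k'-r_k,p_k')$.

We extend $\bar u_k$ from $(p_k,p_k')$ to $\re$, by $A$ on the left and by $B$ on the right. The new pairs cost at most $4\lambda_k\ep r_k^{q}/\gamma=4\ep(B-A)/\gamma$. Now we apply Theorem~\ref{thm:1D}, and we let $\ep\to0$, $A\to u(x_1)$ and $B\to u(x_2)$. We obtain
\[
\liminf_{k\to+\infty}F_{\gamma,\lambda_k}(u_k,(x_1,x_2))\ge\frac2q\,|u(x_2)-u(x_1)| .
\]
The total variation is the supremum of the sums of such increments over finite families of disjoint intervals (see~\cite[Section~3.2]{AFP}). This proves~\eqref{th:main} for $N=1$.

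\step{Any dimension}
For $v\in S^{N-1}$ and $z\in v^\perp$, let $u^{v,z}(t):=u(z+tv)$ on the set $\Omega^{v,z}:=\{t:z+tv\in\Omega\}$. In polar coordinates,
\[
F_{\gamma,\lambda}(u,\Omega)=\frac12\int_{S^{N-1}}dv\int_{v^\perp}F_{\gamma,\lambda}(u^{v,z},\Omega^{v,z})\,dz .
\]
For fixed $v$, every subsequence has a further subsequence along which $u_k^{v,z}\to u^{v,z}$ in $L^1_{\loc}$ for almost every $z$. By Fatou's lemma and the one-dimensional case, the left-hand side of~\eqref{th:main} is at least
\[
\frac1q\int_{S^{N-1}}dv\int_{v^\perp}|Du^{v,z}|(\Omega^{v,z})\,dz=\frac{C_N}{q}\,|Du|(\Omega).
\]
The last equality is the slicing formula for the variation (see~\cite[Section~3.11]{AFP}).

Thus $c(N,\gamma)\ge C_N/q$. The opposite inequality is known, and follows from Theorem~\ref{thm:A} and~\eqref{known:SBV} applied to the characteristic function of a ball.\qed

\subsection{Proof of Corollary~\ref{cor:omega}}

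By the layer cake formula, the functional equals
\[
\int_0^\infty F_{\gamma,\lambda\mu}(u,\re^N)\,\frac{d\omega(\mu)}{\mu},\qquad\text{and}\qquad\int_0^\infty\frac{d\omega(\mu)}{\mu}=I(\omega).
\]
The liminf inequality follows from Theorem~\ref{thm:main} and Fatou's lemma.

For the limsup inequality, let $|Du|(\re^N)<+\infty$ and $\ep>0$. By the coarea formula there exists $t\in(0,1)$ such that $u_\ep:=\ep\lfloor u/\ep+t\rfloor$ satisfies $|Du_\ep|(\re^N)\le|Du|(\re^N)$. The measure $Du_\ep$ consists of its jump part only. By~\eqref{known:sup}, \eqref{known:SBV} and dominated convergence, the functionals computed in $u_\ep$ tend to $C_NI(\omega)|Du_\ep|(\re^N)/q$. Since $u_\ep\to u$ uniformly, the lower semicontinuity of the Gamma-limsup completes the proof.\qed

\section{Open problems and further perspectives}\label{sec:open}

The results of section~\ref{sec:R} hold for every $\gamma>0$. We need $\gamma$ to be small because our test staircases resemble lines only over $1/\gamma$ scales, and because the cost of removing the smoothing has to be absorbed. Optimizing the exponents would hardly lead to a natural threshold. The most interesting case beyond our reach is the one of Brezis' problem on the line, where the energy is just an area.

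\begin{newopen}[The case $\gamma=N=1$]
Let $u:\re\to\re$ be a measurable function that equals $0$ near $-\infty$ and $1$ near $+\infty$. Is the area of the set $\{(x,y)\in\re^2:|u(y)-u(x)|>|y-x|^2\}$ always at least $1$?
\end{newopen}

The single jump is not the only minimizer in Theorem~\ref{thm:1D}. By Lemma~\ref{lemma:energy}, so is every monotone step function whose jumps are far enough apart. Our argument shows that the inequality is strict for non-monotone step functions, since $f$ cannot vanish for them, but this information is lost in the approximation of measurable functions.

\begin{newopen}[Equality cases]
Let $\gamma\le\gamma_0$. Is every measurable function that realizes equality in Theorem~\ref{thm:1D} essentially monotone?
\end{newopen}

\end{document}
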